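# THE REMAINDER IN THE AVERAGE COST OF TREE ALGORITHMS

Claude

*Autonomous unpublished manuscript*

Mohamed and Robert obtained the average cost of a general splitting algorithm up to an error $o(n)$. This error is studied here for every splitting algorithm of finite average cost. If the characteristic equation has a nontrivial root, the quadratic mean of the error is determined up to constant factors, with no condition on the number, multiplicity or spacing of the roots. If it has none, the error is $\exp(O(\sqrt{\log n}))$, and this bound is optimal. For the algorithms that converge more slowly than every power of $n$, an exact equivalent is obtained, together with a formula for the rate in terms of the splitting measure.

## 1. Introduction

A splitting algorithm breaks a set of $n$ items into random subsets and starts again on every subset holding at least $D$ items, where $D\ge2$ is fixed. Tries and collision resolution protocols are the standard examples. The average cost grows linearly with $n$, sometimes with a periodic coefficient. The subject of this paper is the accuracy of that approximation.

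### 1.1. Description

The model is that of Mohamed and Robert [13]; see also Devroye [4]. At each split, a degree $G\ge2$ and a probability vector $(V_1,\dots,V_G)$ are drawn from a fixed joint law, independently of the past. The items then choose their subsets independently, the $i$th subset having probability $V_i$.

**Assumption (H).** $g=\mathbb E(G)<\infty$ and $\mathbb P(\max_iV_i<1)>0$.

This is the only standing assumption. If it fails, the average cost is infinite for every $n\ge D$.

**Definition 1.** The *splitting measure* $\mathcal W$ is the law of a variable $W\in(0,1]$ such that, for nonnegative Borel functions $\varphi$,
$$\mathbb E(\varphi(W))=\mathbb E\Big(\sum_{i:V_i>0}V_i\,\varphi(V_i)\Big).$$
It is *exponentially arithmetic* if $\log W\in\lambda\mathbb Z$ almost surely for some $\lambda>0$. The largest such $\lambda$ is its *span*.

By (H), $\mathbb E(1/W)\le g$ and $\mu=\mathbb E(-\log W)\in(0,\infty)$.

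*Examples.* A $Q$-ary algorithm has fixed weights $p_1,\dots,p_Q$, and $\mathcal W=\sum p_i\delta_{p_i}$. A symmetrical algorithm has $V_i=1/G$, and $W$ is distributed as $1/G$.

*The cost and its remainder.* The cost $R_n$ is the number of nodes of the resulting tree, empty leaves included. In the nonarithmetic case, put $A(x)=gx/((D-1)\mu)$. In the arithmetic case, put $A(x)=xF(\log x/\lambda)$, where
$$F(s)=\frac g\mu\,\frac{\lambda}{1-e^{-\lambda}}\int_0^\infty e^{-\lambda\{s-\log y/\lambda\}}\frac{y^{D-2}}{(D-1)!}e^{-y}\,dy$$
and $\{\cdot\}$ is the fractional part. The remainder, its quadratic mean and its maximum are
$$r_n=\mathbb E(R_n)-A(n),\qquad \bar r_n=\Big(\frac1n\sum_{m=1}^nr_m^2\Big)^{1/2},\qquad r_n^*=\max_{1\le m\le n}|r_m|.$$

### 1.2. Known estimates

The main theorem of [13] states that $r_n=o(n)$ when the weights are uniformly bounded away from $1$ and $\mathbb E(|\log W|/W)<\infty$. Renewal theory has since given first-order asymptotics for many functionals of trees of bounded degree, again with an error $o(n)$. See Janson [10], Holmgren [7], and Holmgren, Ischebeck and Janson [8].

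Finer estimates depend on the zeros of
$$f(z)=1-\mathbb E(W^{z-1}),$$
as in the work of Fayolle, Flajolet and Hofri [5]. Two situations have been studied in detail.

(i) *Regular laws.* Stone [16] proved an exponential rate in the renewal theorem under an exponential moment and Cramér's condition, which reads here
$$\limsup_{t\to\infty}|\mathbb E(W^{it})|<1.\tag{1}$$
For fragmentations and branching processes, Janson and Neininger [11] and Iksanov, Kolesko and Meiners [9] expand the mean over finitely many zeros.

(ii) *Fixed weights.* Condition (1) then fails. Lapidus and van Frankenhuijsen [12] locate the zeros by Diophantine approximation. The closest work to the present one is that of Flajolet, Roux and Vallée [6]. They obtain error terms of the type $n\exp(-(\log n)^\alpha)$ for tries and relate the exponent $\alpha$ to irrationality measures.

### 1.3. Related problems

Pintz [15] related the error in the prime number theorem to an optimization over the zero-free region of the zeta function. Formula (4) below is modeled on his result. The use of divided differences to handle exponentials with close frequencies comes from nonharmonic Fourier analysis [1, 2].

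### 1.4. An overview

The function $f$ is analytic and bounded by $1+g$ in $\Re z>0$, and it does not vanish in $\Re z>1$. The point $1+it$ is a zero exactly when $W^{it}=1$ almost surely, and then $f(\cdot+it)=f$. The set $\mathcal P$ of zeros on $\Re z=1$ is therefore $1+2\pi i\mathbb Z/\lambda$ in the arithmetic case and $\{1\}$ otherwise. On $\mathcal P$ one has $f'=\mu$.

**Definition 2.** A *root* is a zero of $f$ with $0<\Re z<1$. The set of roots is $Z$, and $\theta=\sup\{\Re\rho:\rho\in Z\}$, with $\theta=0$ if $Z=\emptyset$. A *packet* is a nonempty finite multiset of roots of real part at least $\theta/2$, of diameter at most $1$, in which no root occurs more often than its multiplicity.

The divided difference of an analytic function $H$ on $S=\{z_1,\dots,z_m\}$ is
$$[S]H=\frac1{2\pi i}\oint\frac{H(z)\,dz}{(z-z_1)\cdots(z-z_m)},$$
the contour surrounding $S$. In particular $[\{z\}]H=H(z)$. Set
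$$\gamma(z)=\frac{\Gamma(D-z)}{(D-1)!\,z},\qquad\gamma_x(z)=\gamma(z)x^z,\qquad\Sigma(x)=\Big(\sum_{S\text{ packet}}\big|[S]\gamma_x\big|^2\Big)^{1/2}.$$
The letters $c,C$ denote positive constants that may change from line to line and depend on the algorithm. The notation $a_n\asymp b_n$ means $cb_n\le a_n\le Cb_n$ for all large $n$.

*Results of the paper.* The two theorems below summarize Propositions 9, 10 and 12–14.

**Theorem 3** (Order of the remainder). *Under* (H), $r_n=o(n)$. *Moreover:*

— *If $Z\neq\emptyset$, then*
$$\bar r_n\asymp\Sigma(n)=n^{\theta+o(1)}\qquad\text{and}\qquad\bar r_n\le r_n^*=O\big(\sqrt{\log n}\;\bar r_n\big).\tag{2}$$

— *If $Z=\emptyset$, then $r_n^*\le\exp(C\sqrt{\log n})$ for $n\ge2$. There is a symmetrical algorithm with $Z=\emptyset$ such that $|r_n|\ge\exp(c\sqrt{\log n})$ for infinitely many $n$.*

**Theorem 4** (Slow convergence). *Under* (H), *$r_n=O(n^{1-\varepsilon})$ for some $\varepsilon>0$ if and only if $\mathcal W$ is exponentially arithmetic or satisfies* (1). *In all other cases,*
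$$\bar r_n^{\,2}\sim\frac{g^2}{3\mu^2}\sum_{\rho\in Z,\ \Re\rho>1/2}|\gamma(\rho)|^2n^{2\Re\rho}\tag{3}$$
*and*
$$\log\frac n{r_n^*}\sim\log\frac n{\bar r_n}\sim\min_{t\ge1}\Big(\frac{\pi t}2+\frac{|1-\mathbb E(W^{it})|}{\mu}\,\log n\Big).\tag{4}$$
*If in addition $\mathcal W$ has finite support, then*
$$r_n^*\asymp\bar r_n\asymp\sup_{\rho\in Z,\ \Re\rho>1/2}|\gamma(\rho)|\,n^{\Re\rho}.\tag{5}$$

An atomic law never satisfies (1), so (3) and (4) cover all nonarithmetic $Q$-ary and symmetrical algorithms. No Diophantine hypothesis is made, and the lower bounds in (2)–(5) hold for all large $n$. Two consequences are derived at the end. A rate $\log(n/r_n^*)\sim c(\log n)^\alpha$ with $0<\alpha<1$ never occurs (Corollary 15). For binary algorithms, the best constant in the exponent is explicit (Corollary 16).

Two points are not settled. The factor $\sqrt{\log n}$ in (2) is not claimed to be optimal. When $Z=\emptyset$, the bound is optimal over the class of algorithms, and not for each of them.

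The main tool is an identity, (12) below, which recovers the contributions of all the roots from the values of the remainder up to time $n$. It prevents cancellation between roots. The two bounds in $\bar r_n\asymp\Sigma(n)$ then follow from the same Plancherel inequality.

## 2. General properties

By Stirling's formula, uniformly for real $t$ and for $\sigma$ in a compact subset of $(0,2)$,
$$|\gamma(\sigma+it)|\asymp(1+|t|)^{D-\sigma-3/2}e^{-\pi|t|/2}=O(e^{-3|t|/2}).\tag{6}$$
The main term can be written
$$A(x)=\frac g\mu\sum_{\rho\in\mathcal P}\gamma(\rho)x^\rho.\tag{7}$$
In the nonarithmetic case this is because $\gamma(1)=1/(D-1)$. In the arithmetic case, the $k$th Fourier coefficient of $\lambda e^{-\lambda\{s\}}/(1-e^{-\lambda})$ is $1/\rho_k$, with $\rho_k=1+2\pi ik/\lambda$. The continuous function $F$ therefore has the summable Fourier coefficients $g\gamma(\rho_k)/\mu$.

Let $\Pi_k$ be a product of $k$ independent copies of $W$. Let $h(x)$ be the probability that a Poisson variable of mean $x$ is at least $D$. For $x>0$, define
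$$I(x)=g\sum_{k\ge0}\mathbb E\Big(\frac{h(x\Pi_k)}{\Pi_k}\Big),\qquad\Delta(x)=I(x)-A(x).$$
The function $1+I$ is the representation of the Poisson transform of the cost used in [13].

**Proposition 5** (De-Poissonization). *For all $x>0$, $|\Delta(x)|\le Cx$ and $|r_{\lceil x\rceil}-\Delta(x)|\le C$.*

*Proof.* The random walk $(-\log\Pi_k)$ has nonnegative steps of positive mean. Its mean number of visits to an interval of length $1$ is therefore uniformly bounded. With $\chi(u)=ue^{-u/2}$, it follows that
$$\sup_{x>0}\sum_{k\ge0}\mathbb E(\chi(x\Pi_k))<\infty.\tag{8}$$
Since $h'(u)=u^{D-1}e^{-u}/(D-1)!\le C\chi(u)$, the function $I$ is Lipschitz with $I(0+)=0$. The same is true of $A$, by (6) and (7). It remains to prove that $\mathbb E(R_n)-I(n)$ is bounded.

Continue the splitting forever, and call the product of the weights leading to a node its mass. A node of mass $v$ holds at least $D$ items with probability $h_n(v)=\mathbb P(\mathrm{Bin}(n,v)\ge D)$. Its children are counted in $R_n$ exactly when this happens, and their number is independent of that event. Applying Definition 1 at each level gives
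$$\mathbb E(R_n)=1+g\sum_{k\ge0}\mathbb E\big(h_n(\Pi_k)/\Pi_k\big).$$

Replace the $n$ Bernoulli variables in $h_n(v)$ by Poisson variables of mean $v$, one at a time. The two laws can be coupled so as to differ with probability at most $v^2$. A replacement matters only if the sum $Y$ of the other $n-1$ variables is less than $D$, and
$$\mathbb P(Y<D)\le e^D\,\mathbb E(e^{-Y})\le e^{D-(n-1)v/2}.$$
Hence $|h_n(v)-h(nv)|\le Cv\chi(nv)$, and (8) completes the proof. □

### 2.1. Two integral identities

The definition of $I$ and relation (7) give
$$\Delta(x)=gh(x)+\mathbb E\big(\Delta(xW)/W\big).\tag{9}$$
An integration by parts gives
$$\gamma(z)=\int_0^\infty h(y)y^{-z-1}\,dy,\qquad0<\Re z<2.\tag{10}$$
Write $\widehat\varphi(z)=\int_0^\infty e^{-zs}\varphi(s)\,ds$ for the Laplace transform.

**Proposition 6.** *For $x>0$,*
$$I(x)=\frac g{2\pi i}\int_{\Re z=3/2}\frac{\gamma_x(z)}{f(z)}\,dz.\tag{11}$$
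*Moreover, for $0<\Re z<1$,*
$$g\gamma_x(z)=f(z)\,x^z\int_0^x\Delta(y)y^{-z-1}\,dy+\widehat{\varphi_x}(z),\tag{12}$$
*where $\varphi_x(s)=gh(xe^s)+\mathbb E\big(W^{-1}\Delta(xWe^s)\mathbf 1_{\{We^s\le1\}}\big)$.*

*Proof.* Invert (10) on the line $\Re z=3/2$ and substitute in the definition of $I$. Fubini's theorem applies because $\mathbb E(W^{1/2})<1$. Since $\sum_k\mathbb E(\Pi_k^{z-1})=1/f(z)$, this gives (11).

Let $J(x)=\int_0^x\Delta(y)y^{-z-1}dy$, which converges absolutely by Proposition 5. Integrating (9) against $y^{-z-1}$ gives
$$g\int_0^xh(y)y^{-z-1}dy=J(x)-\mathbb E\big(W^{z-1}J(xW)\big)=f(z)J(x)+\mathbb E\Big(W^{z-1}\int_{xW}^x\Delta(y)y^{-z-1}dy\Big).$$
Add $g\int_x^\infty h(y)y^{-z-1}dy$ to both sides and multiply by $x^z$. The substitutions $y=xe^s$ and $y=xWe^s$ yield (12). □

### 2.2. Two lemmas

For real $t$, let $B_\sigma(t)=\{z:\sigma\le\Re z\le2,\ |\Im z-t|\le2\}$.

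**Lemma 7.** *Let $0<\sigma<1$.*

(a) *The number of zeros of $f$ in $B_\sigma(t)$, counted with multiplicity, is bounded in $t$.*

(b) *For each $\varepsilon>0$, $1/f$ is bounded on the set of points of the strip $\sigma\le\Re z\le2$ at distance at least $\varepsilon$ from all zeros.*

*Proof.* The translates $f(\cdot+it)$ form a normal family in $\Re z>0$. None of their limits vanishes identically, since $|f(2+it)|\ge1-\mathbb E(W)>0$. Hurwitz's theorem gives (a).

Suppose that $f(z_k)\to0$, with $z_k$ in the strip. Along a subsequence, $f(\cdot+i\Im z_k)$ converges to a function that vanishes at $\lim\Re z_k$. By Hurwitz's theorem, $f$ then has a zero at distance $o(1)$ from $z_k$. This gives (b). □

The next lemma is a classical inequality of Plancherel–Pólya type.

**Lemma 8.** *For $0<\sigma<1$ and $\varphi\in L^2(0,\infty)$,*
$$\sum_{j\in\mathbb Z}\ \sup_{B_\sigma(j)}|\widehat\varphi|^2\le C_\sigma\|\varphi\|_2^2.$$

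*Proof.* The value $|\widehat\varphi(z)|^2$ is at most its mean over the disc of center $z$ and radius $\sigma/2$. The $\sigma/2$-neighborhoods of the rectangles have bounded overlap. The sum is therefore at most a constant times the integral of $|\widehat\varphi|^2$ over the strip $\sigma/2\le\Re z\le3$. By Plancherel's theorem, the integral over each vertical line is at most $2\pi\|\varphi\|_2^2$. □

## 3. Analysis of the remainder

### 3.1. The case with roots

Assume that $Z\ne\emptyset$, and let $N$ be the bound of Lemma 7(a) for $\sigma=\theta/4$. To each packet $S$ attach an integer $j(S)$ nearest to the imaginary part of one of its elements. A packet has at most $N$ elements, and each integer is attached to at most $2^N$ packets.

Let $0<\eta\le\theta/4$, and let $S^\eta$ be the closed $\eta$-neighborhood of $S$. Integration over its boundary gives
$$|[S]H|\le N\eta^{1-N}\sup_{S^\eta}|H|.\tag{13}$$
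By (6), for $x\ge1$,
$$|[S]\gamma_x|\le C_\eta\,x^{\theta+\eta}e^{-3|j(S)|/2}.\tag{14}$$
Thus $\Sigma(x)\le x^{\theta+o(1)}$. The packets with one element give the reverse inequality, because $\gamma$ has no zeros. Hence $\Sigma(x)=x^{\theta+o(1)}$.

*An expansion over clusters.* Fix $\varepsilon>0$ such that $2N\varepsilon\le\theta/4$ and such that $1$ is the only zero in $|z-1|\le2\varepsilon$. Let $\mathcal U$ be the union of the closed discs of radius $\varepsilon$ centered at the zeros of real part at least $\theta/4$.

The centers of $N+1$ discs with connected union would form a set of diameter at most $2N\varepsilon$, which Lemma 7(a) excludes. So each component of $\mathcal U$ consists of at most $N$ discs and has diameter at most $\theta/4$. The disc around a point of $\mathcal P$ is a component by itself. Any other component contained in $\{\Re z>\theta/2\}$ is called a *cluster*. The zeros in a cluster, listed with multiplicity, form a packet.

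Apply Cauchy's theorem to (11) in the region $\{\theta/2<\Re z<3/2\}\setminus\mathcal U$. There $1/f$ is bounded, by Lemma 7(b), so horizontal cuts at large heights contribute nothing in the limit. The discs around $\mathcal P$ contribute $A$, by (7). Apart from these discs and the clusters, the new contour lies in $\theta/2\le\Re z\le3\theta/4$ and has bounded length per unit of height. Hence, for all $y>0$,
$$\Delta(y)=\sum_{K\text{ cluster}}\Delta_K(y)+O(y^{\theta/2}+y^{3\theta/4}),\qquad\Delta_K(y)=\frac g{2\pi i}\int_{\partial K}\frac{\gamma_y(z)}{f(z)}\,dz.\tag{15}$$

**Proposition 9** (Order of the quadratic mean). *If $Z\ne\emptyset$, then* (2) *holds.*

*Proof. Upper bound.* Let $x$ be large and let $z_1,\dots,z_m$ be the zeros in a cluster $K$, with multiplicity. The Newton interpolation polynomial of $\gamma_x$ at these points is
$$p_K(z)=\sum_{k=1}^m\big([\{z_1,\dots,z_k\}]\gamma_x\big)\prod_{l<k}(z-z_l).$$
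Let $d_K$ be the largest modulus of the $m$ divided differences in this formula. Then $|p_K|\le Nd_K$ on $K$, and $\sum_Kd_K^2\le\Sigma(x)^2$. The function $(\gamma_x-p_K)/f$ is analytic near $K$, so
$$\Delta_K(xe^{-s})=\frac g{2\pi i}\int_{\partial K}\frac{p_K(z)}{f(z)}e^{-zs}\,dz,\qquad s\ge0.\tag{16}$$

Let $\varphi\in L^2(0,\infty)$. By (16), the Cauchy–Schwarz inequality and Lemma 8,
$$\Big|\int_0^\infty\varphi(s)e^{\theta s/4}\sum_K\Delta_K(xe^{-s})\,ds\Big|\le C\sum_Kd_K\sup_{z\in K}|\widehat\varphi(z-\theta/4)|\le C\,\Sigma(x)\|\varphi\|_2.$$
At $y=xe^{-s}$, the error term in (15) is $O(x^{3\theta/4}e^{-\theta s/2})$, and $x^{3\theta/4}=o(\Sigma(x))$. By duality,
$$\int_0^\infty e^{\theta s/2}\Delta(xe^{-s})^2\,ds\le C\,\Sigma(x)^2.\tag{17}$$

*Lower bound.* Put $T(x)^2=\int_0^\infty\Delta(xe^{-s})^2ds=\int_0^x\Delta(y)^2dy/y$. The first term on the right of (12) is $f$ times an analytic function, so its divided difference on any packet $S$ is zero. Therefore
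$$g\,[S]\gamma_x=[S]\widehat{\varphi_x}.$$
Since $0\le h\le1$ and $\mathbb E(1/W)\le g$, Minkowski's inequality gives
$$\|e^{-\theta s/4}\varphi_x(s)\|_2\le C+gT(x).$$
Apply (13) with $\eta=\theta/8$, and then Lemma 8 with $\sigma=\theta/8$ to the function $e^{-\theta s/4}\varphi_x(s)$. The result is $\Sigma(x)\le C(1+T(x))$. Thus $T(x)\ge c\,\Sigma(x)$ for large $x$.

By (17), the range $s>L$ contributes at most $Ce^{-\theta L/2}\Sigma(x)^2$ to $T(x)^2$. For a large fixed $L$, the range $s\le L$ therefore contributes at least a fixed positive multiple of $\Sigma(x)^2$. Together with (17), this proves
$$\frac1x\int_0^x\Delta(y)^2dy=\int_0^\infty e^{-s}\Delta(xe^{-s})^2ds\asymp\Sigma(x)^2.$$
Proposition 5 now gives $\bar r_n\asymp\Sigma(n)$.

*The maximum.* Take $x=n$. By (15), (16) and Proposition 5, $r_n^*\le C\sum_Kd_K+O(n^{3\theta/4})$. There are $O(\log n)$ clusters meeting $|\Im z|\le\log n$, and their contribution is $O(\sqrt{\log n}\,\Sigma(n))$ by the Cauchy–Schwarz inequality. By (14), the others contribute $O(n^{5/4}n^{-3/2})$. □

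*Example.* Let $Q\ge2$ be an integer. Let $P(u)=\sum a_ju^j$ have summable nonnegative coefficients, with $a_0=1$ and $(a_jQ^{-j})$ nonincreasing. Consider the symmetrical algorithm with $G=Q^X$, where $\mathbb P(X>j)=a_jQ^{-j}$. Summation by parts gives $g=1+(Q-1)P(1)<\infty$ and
$$f(z)=(1-Q^{1-z})\,P(Q^{-z}).\tag{18}$$
For $P(u)=(1+2u)^m$ and $Q>2m$, the roots form a vertical arithmetic progression of real part $\theta=\log2/\log Q$, and each has multiplicity $m$. Then $\Sigma(n)\asymp n^\theta(\log n)^{m-1}$. So the packets in (2) cannot be replaced by single roots.

### 3.2. The case without roots

**Proposition 10.** *If $Z=\emptyset$, then $r_n^*\le\exp(C\sqrt{\log n})$ for $n\ge2$. For some symmetrical algorithm with $Z=\emptyset$ and some $c>0$, $|r_n|\ge\exp(c\sqrt{\log n})$ infinitely often.*

*Proof.* The function $U=\log((1+g)/|f|)$ is nonnegative and harmonic in $0<\Re z<1$. By Lemma 7(b), it is bounded on $\Re z=1/2$. Harnack's inequality in the disc of center $1/2+it$ and radius $1/2$ gives $U(\sigma+it)\le C/\sigma$ for $0<\sigma\le1/2$. Moving the line in (11) to $\Re z=\sigma$ produces the residues $A(x)$, and so
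$$|\Delta(x)|\le C\sigma^{-1}\exp(\sigma\log x+C/\sigma),$$
with $C$ independent of $\sigma$. The choice $\sigma=(\log x)^{-1/2}$, for large $x$, proves the first assertion.

For the second, use the construction (18) with
$$P(u)=(1+u)^4E(u)v(u),\qquad E(u)=\exp\Big(\frac{\alpha u}{1+u}\Big),\qquad v(u)=\sum_{j\ge0}\frac{u^j}{(j+1)^2},$$
where $0<\alpha\le1$ is small. In the unit disc, $\Re(u/(1+u))\le1/2$. Hence, with absolute constants,
$$|E-1|\le\frac{C\alpha}{|1+u|},\qquad|E'|\le\frac{C\alpha}{|1+u|^2},\qquad|E''|\le\frac{C\alpha}{|1+u|^4}.$$
The function $(1+u)^4(E-1)$ and its second derivative are thus $O(\alpha)$ in the disc. By Cauchy's inequalities, its coefficients are $O(\alpha(j+1)^{-2})$, and this bound is preserved under multiplication by $v$.

The coefficients of $(1+u)^4v$ lie between $(j+1)^{-2}$ and $C(j+1)^{-2}$. For small $\alpha$, those of $P$ therefore satisfy
$$\tfrac12(j+1)^{-2}\le a_j\le C(j+1)^{-2},\qquad a_0=1.$$
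So $(a_jQ^{-j})$ is nonincreasing for large $Q$, and the algorithm is well defined. Since $|v|\ge2-\pi^2/6>0$ in the disc, $Z=\emptyset$.

At $z=\sigma+i\pi/\log Q$ one has $0<1+Q^{-z}\le\sigma\log Q$, so $|f(z)|\le Ce^{-\alpha/(\sigma\log Q)}$. Fix $c>0$ with $c^2<2\alpha/\log Q$, and suppose that $|r_n|\le\exp(c\sqrt{\log n})$ for all large $n$. For $0<\sigma\le1/2$, equation (9) can then be integrated against $y^{-z-1}$ over $(0,\infty)$. This gives
$$g|\gamma(z)|=|f(z)|\,\Big|\int_0^\infty\Delta(y)y^{-z-1}dy\Big|\le\frac C\sigma\exp\Big(\frac{c^2}{2\sigma}-\frac{\alpha}{\sigma\log Q}\Big),$$
where the inequality $c\sqrt s\le\sigma s/2+c^2/(2\sigma)$ has been used. As $\sigma\to0$, the right side tends to $0$ and the left side does not. This is a contradiction. □

## 4. The slowly convergent algorithms

For real $t$ and for $\ell,\eta>0$, define
$$\psi(t)=\frac{|f(1+it)|}\mu,\qquad\Omega(\ell)=\min_{t\ge1}\Big(\frac{\pi t}2+\ell\psi(t)\Big),\qquad Z_\eta=\{\rho\in Z:\Re\rho>1-\eta\}.$$
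Expanding the products shows that
$$\mathbb E\big(|1-W^{it}|^2\big)=2\Re f(1+it)\le2\mu\psi(t),\tag{19}$$
$$f(1+i(t'-t))=f(1+it')+\overline{f(1+it)}-\mathbb E\big((1-W^{it'})\overline{(1-W^{it})}\big).\tag{20}$$
By the Cauchy–Schwarz inequality, it follows that
$$\psi(t'-t)\le4\max(\psi(t),\psi(t')).\tag{21}$$

### 4.1. Roots close to the line $\Re z=1$

**Lemma 11.** *Suppose that $\mathcal W$ is not exponentially arithmetic.*

(a) *If $\psi(t_k)\to0$, there are zeros $\rho_k$ of $f$ with $|\rho_k-1-it_k|=(1+o(1))\psi(t_k)$.*

(b) *If $\rho_k\in Z$ and $\Re\rho_k\to1$, then $f'(\rho_k)\to\mu$ and $\psi(\Im\rho_k)\sim1-\Re\rho_k$.*

(c) *Let $\Lambda(\eta)$ be the infimum of $|\Im\rho-\Im\rho'|$ over distinct $\rho,\rho'\in Z_\eta\cup\{1\}$. Then $\Lambda(\eta)\to\infty$ as $\eta\to0$.*

*Proof.* If $\psi(t_k)\to0$, then $W^{it_k}\to1$ in probability, by (19). Since $1/W$ is integrable,
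$$\sup_{\Re z>0}|f(z+it_k)-f(z)|\le\mathbb E\big(|W^{it_k}-1|/W\big)\to0.\tag{22}$$
Hurwitz's theorem provides zeros $\rho_k=1+it_k+o(1)$. For any such sequence of zeros, (22) shows that $f'\to\mu$ uniformly on the segment from $\rho_k$ to $1+it_k$. Therefore
$$f(1+it_k)=(\mu+o(1))(1+it_k-\rho_k),$$
which proves (a).

Now let $\rho_k$ be zeros with $\Re\rho_k\to1$, and put $t_k=\Im\rho_k$. Then $\psi(t_k)\to0$, because $f'$ is bounded in $\Re z\ge1/2$. The preceding argument gives (b).

If (c) failed, there would be such a sequence and zeros $\rho_k'\ne\rho_k$ with $\rho_k'-it_k\to1+is$ for some real $s$. By (22), $f(1+is)=0$, so $s=0$. Two distinct zeros of $f(\cdot+it_k)$ would then tend to the simple zero $1$ of $f$, contradicting Hurwitz's theorem. □

**Proposition 12.** *The following are equivalent:*

(i) *$r_n=O(n^{1-\varepsilon})$ for some $\varepsilon>0$;*

(ii) *$\theta<1$;*

(iii) *$\mathcal W$ is exponentially arithmetic or satisfies* (1).

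*Proof.* Propositions 9 and 10 show that (i) and (ii) are equivalent. In the arithmetic case, $f$ has an imaginary period and isolated zeros, so $\theta<1$.

In the nonarithmetic case, Lemma 11 shows that $\theta=1$ if and only if $\liminf_{t\to\infty}\psi(t)=0$. This condition implies that (1) fails. Conversely, if (1) fails, choose $(t_k)$ with $t_{k+1}-t_k\to\infty$ and $\mathbb E(W^{it_k})\to\zeta$, where $|\zeta|=1$. Then $W^{it_k}\to\zeta$ in $L^2$, and so $\psi(t_{k+1}-t_k)\to0$. □

### 4.2. Asymptotic equivalents

Assume now that $\theta=1$. Let $\eta\le1/4$ be so small that $\Lambda(2\eta)\ge1$ and $|f'|\ge\mu/2$ on $Z_{2\eta}$. Use (15) with $\varepsilon<\eta/2$. Each element of $Z_\eta$ is then a simple zero, alone in its cluster, and all other clusters lie in $\Re z\le1-\eta/2$. Hence, uniformly for $x\ge1$ and $0<y\le x$,
$$\Delta(y)=g\sum_{\rho\in Z_\eta}\frac{\gamma(\rho)}{f'(\rho)}\,y^\rho+O(x^{1-\eta/2}).\tag{23}$$
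By (6) and Lemma 7(a), $\sum_{\rho\in Z_{1/2}}|\gamma(\rho)|<\infty$. Define $M$ and $\omega$ by
$$M(x)=\sup_{\rho\in Z_{1/2}}|\gamma(\rho)|x^{\Re\rho}=xe^{-\omega(x)}.$$
Dominated convergence shows that $\omega(x)\to\infty$. Since $\theta=1$, one also has $\omega(x)=o(\log x)$. In particular the error term in (23) is $o(M(x))$.

**Proposition 13** (Equivalent of the quadratic mean). *If $\theta=1$, then $r_n=o(n)$ and* (3) *holds.*

*Proof.* The first assertion follows from (23), dominated convergence and Proposition 5. Put $a_\rho=g\gamma(\rho)x^\rho/f'(\rho)$ and $t_\rho=\Im\rho$. Then
$$\frac1x\int_0^x\Big|\sum_{\rho\in Z_\eta}a_\rho(y/x)^\rho\Big|^2dy=\sum_{\rho,\rho'\in Z_\eta}\frac{a_\rho\overline{a_{\rho'}}}{1+\rho+\overline{\rho'}}.$$
For $\rho\ne\rho'$,
$$\Big|\frac1{1+\rho+\overline{\rho'}}-\frac1{i(t_\rho-t_{\rho'})}\Big|\le\frac3{(t_\rho-t_{\rho'})^2}.$$
Hilbert's inequality, in the form of Montgomery and Vaughan [14], states that for real numbers $t_j$ at mutual distances at least $\Lambda$,
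$$\Big|\sum_{j\ne k}\frac{a_j\overline{a_k}}{t_j-t_k}\Big|\le\frac\pi\Lambda\sum_j|a_j|^2.$$
Together with $2|a_\rho a_{\rho'}|\le|a_\rho|^2+|a_{\rho'}|^2$, it bounds the sum of the off-diagonal terms by
$$\big(\pi\Lambda(\eta)^{-1}+\pi^2\Lambda(\eta)^{-2}\big)\sum_{\rho\in Z_\eta}|a_\rho|^2.$$
The diagonal denominators lie in $[3-2\eta,3]$. The roots outside $Z_\eta$ contribute $O(n^{2-2\eta})=o(M(n)^2)$ to the series in (3). Take $x=n\to\infty$, using (23) and Proposition 5, and then let $\eta\to0$. Lemma 11(b) and (c) give (3). □

**Proposition 14** (The maximum). *If $\theta=1$, then* (4) *holds. If moreover $\mathcal W$ has finite support, then* (5) *holds.*

*Proof.* Write $\ell=\log n$ and $\omega=\omega(n)$. Fix $\eta$, and let $Y_n$ be the set of $\rho\in Z_\eta$ with $|\Im\rho|\le\omega$ and $1-\Re\rho\le2\omega/\ell$. By (6) and Lemma 7(a), $\#Y_n=O(\omega)$ and
$$\sum_{\rho\in Z_\eta\setminus Y_n}|\gamma(\rho)|n^{\Re\rho}\le Cn\big(e^{-3\omega/2}+\omega e^{-2\omega}\big)=o(M(n)).$$
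From (3) and (23), for large $n$,
$$cM(n)\le\bar r_n\le r_n^*\le C(1+\#Y_n)M(n).\tag{24}$$
Both logarithms in (4) are therefore $\omega+O(\log\omega)$. To prove (4), it remains to show that
$$\omega=\inf_{\rho\in Z_{1/2}}\big(-\log|\gamma(\rho)|+(1-\Re\rho)\ell\big)\sim\Omega(\ell).$$

Choose $\rho$ with $\Im\rho\ge0$ attaining the infimum within $1$. Since $\omega=o(\ell)$, one has $\Re\rho\to1$, and so $\Im\rho\to\infty$ by Lemma 11(c). Then $-\log|\gamma(\rho)|\sim\pi\Im\rho/2$ by (6), and $1-\Re\rho\sim\psi(\Im\rho)$ by Lemma 11(b). Hence $\Omega(\ell)\le(1+o(1))\omega$.

Conversely, let $t$ attain $\Omega(\ell)=o(\ell)$. Then $\psi(t)\to0$, and $t\to\infty$ because $\psi$ is continuous and positive on $[1,\infty)$. Lemma 11(a) provides a root with $\Im\rho\sim t$ and $1-\Re\rho\le(1+o(1))\psi(t)$. Hence $\omega\le(1+o(1))\Omega(\ell)$, and (4) is proved.

Suppose now that $\mathcal W$ has finite support. By (24), it is enough to show that $\#Y_n$ is bounded. To $\rho\in Y_n$, with $t=\Im\rho$, attach the vector
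$$\Big(\frac t\omega,\ \frac\ell\omega f(1+it),\ \sqrt{\ell/\omega}\,(1-W^{it})\Big)\in\mathbb R\times\mathbb C\times L^2(\mathcal W).$$
By Lemma 11(b) and (19), these vectors stay in a fixed bounded subset of a finite-dimensional space. If $\#Y_n\to\infty$ along a subsequence, two distinct roots have vectors at distance $o(1)$. Their imaginary parts $t<t'$ satisfy $1\le t'-t=o(\omega)$. The right side of (20) vanishes when $t'$ is replaced by $t$, and this replacement changes it by $o(\omega/\ell)$. Thus $\psi(t'-t)=o(\omega/\ell)$. It follows that $\Omega(\ell)=o(\omega)$, a contradiction. □

This completes the proofs of Theorems 3 and 4.

**Corollary 15** (Irregularity of the rate). *For no splitting algorithm satisfying* (H) *are there $c>0$ and $0<\alpha<1$ such that $\log(n/r_n^*)\sim c(\log n)^\alpha$.*

*Proof.* Otherwise $\theta=1$. By (4) and the monotonicity of $\Omega$, $\Omega(\ell)\sim c\ell^\alpha$. Let $t_\ell$ attain $\Omega(\ell)$. Every limit point $(a,b)$ of $(\pi t_\ell/2,\ \ell\psi(t_\ell))/(c\ell^\alpha)$ satisfies $a+b=1$. Testing $t_\ell$ in $\Omega(u\ell)$ shows that $a+bu\ge u^\alpha$ for all $u>0$. Hence $(a,b)=(1-\alpha,\alpha)$.

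Fix $s>1$ and test $t_{s\ell}-t_\ell$, which tends to infinity, in $\Omega(u\ell)$. By (21),
$$u^\alpha\le(1-\alpha)(s^\alpha-1)+4\alpha u.$$
Letting $s\downarrow1$ gives $u^\alpha\le4\alpha u$, which is false for small $u$. □

**Corollary 16** (Binary algorithm). *Let $G=2$, with fixed positive weights $p$ and $q=1-p$. Put $a=-\log p$ and $b=-\log q$, and suppose that $\beta=a/b$ is irrational. Let $\|\cdot\|$ be the distance to the nearest integer. Then*
$$\log\frac n{r_n^*}\sim\pi^2\min_{l\in\mathbb Z,\ l\ge1}\Big(\frac lb+\frac{2pqb^2}{\mu^3}\|l\beta\|^2\log n\Big).\tag{25}$$
*With $\kappa=\liminf_{l\to\infty}l\|l\beta\|$,*
$$\liminf_{n\to\infty}\frac{\log(n/r_n^*)}{(\log n)^{1/3}}=c_*:=\frac{3\pi^2}\mu\Big(\frac{pq\kappa^2}2\Big)^{1/3}.$$
*In particular, the estimate $r_n=O(n\exp(-c(\log n)^{1/3}))$ holds for $c<c_*$ and fails for $c>c_*$.*

*Proof.* The law $\mathcal W$ is atomic and nonarithmetic, so (4) applies. The local computation is of the kind used in [6, 12] to locate the roots. For real $t$ and integers $k,l$, put
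$$\xi=ta-2\pi k,\qquad\xi'=tb-2\pi l,\qquad s=p\xi+q\xi',\qquad\delta=b\xi-a\xi'=2\pi b(l\beta-k).$$
Since $\mu=pa+qb$, one has $\xi=(as+q\delta)/\mu$ and $\xi'=(bs-p\delta)/\mu$. As $(\xi,\xi')\to0$,
$$f(1+it)=1-pe^{-i\xi}-qe^{-i\xi'}=is+\frac{pq\,\delta^2}{2\mu^2}+o(|s|+\delta^2).$$
Thus $\psi(t)\ge(1+o(1))pq\delta^2/(2\mu^3)$, with asymptotic equality when $s=0$.

If $t$ attains $\Omega(\log n)$, then $t\to\infty$ and $\psi(t)\to0$. By (19), $k$ and $l$ can be chosen so that $(\xi,\xi')\to0$, and then $t\sim2\pi l/b$. This gives the lower bound in (25).

Conversely, the minimum in (25) is $o(\log n)$, so a minimizing $l$ satisfies $\|l\beta\|\to0$ and $l\to\infty$. Take $k$ nearest to $l\beta$ and $t=2\pi(pk+ql)/\mu$. Then $s=0$ and $(\xi,\xi')\to0$, which gives the upper bound.

Finally, write the right side of (25) as $\min_l(u_l+v_l\ell)$, with $\ell=\log n$. By the arithmetic–geometric mean inequality,
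$$\frac{u_l+v_l\ell}{\ell^{1/3}}\ge3\Big(\frac{u_l^2v_l}4\Big)^{1/3}=\frac{3\pi^2}\mu\Big(\frac{pq\,(l\|l\beta\|)^2}2\Big)^{1/3}.$$
The minimizing $l$ tends to infinity, so the lower limit is at least $c_*$. Equality holds above at $\ell=u_l/(2v_l)$, which tends to infinity with $l$. Taking $n=\lfloor\exp(u_l/(2v_l))\rfloor$ along a sequence with $l\|l\beta\|\to\kappa$ shows that the lower limit is at most $c_*$. □
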